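\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbf{N}}
\newcommand{\LP}{\lambda_{\mathrm{LP}}}
\newcommand{\AP}{\lambda_{\mathrm{AP}}}

\begin{document}

\title{A Short Proof of Convergence for the Length-preserving and
Area-preserving Flows of Convex Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tsai and Wang that, for every
$\alpha>0$, the length-preserving and area-preserving flows by $k^{\alpha}$
deform a convex closed plane curve smoothly into a circle. One maximum
principle, applied twice, bounds the curvature above and below for all time.
The area of the evolute then decays exponentially, and this forces
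convergence.
\end{abstract}

\section{Introduction.}

A convex closed plane curve that moves inward with speed $k^{\alpha}$, where
$k$ is its curvature and $\alpha>0$, collapses to a point in finite time; see
\cite{GH} for $\alpha=1$ and \cite{And} in general. The collapse can be
prevented by subtracting a global term from the speed. This leads to the
\emph{nonlocal flow}
\begin{equation}
X_{t}(x,t)=\left[k^{\alpha}(x,t)-\lambda(t)\right]\N_{in}(x,t),
\qquad X(x,0)=X_{0}(x),\quad x\in S^{1}, \label{flow}
\end{equation}
where $\N_{in}$ is the inward unit normal. All our curves are smooth, simple,
closed and oriented counterclockwise, and \emph{convex} means $k>0$
everywhere. We write $s$ for arc length, $L(t)$ for the length and $A(t)$ for
the enclosed area, with initial values $L_{0}$ and $A_{0}$. The
length-preserving (LP) and area-preserving (AP) flows are obtained by taking
for $\lambda$, respectively,
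\begin{equation}
\LP=\frac{1}{2\pi}\int_{X(\cdot,t)}k^{\alpha+1}ds
\qquad\text{and}\qquad
\AP=\frac{1}{L}\int_{X(\cdot,t)}k^{\alpha}ds. \label{lambda}
\end{equation}

For $\alpha=1$, convergence to a circle is due to Gage \cite{Ga2} in the AP
case and to Ma and Zhu \cite{MZ} in the LP case. The AP flow with
$\alpha\in\mathbb{N}$ was treated in \cite{MPW}. Tsai and Wang \cite{TW}
settled both flows for all $\alpha>0$. They bound the curvature above by Tso's
method \cite{T}, which needs Bonnesen's inequality, a shrinking circle as a
barrier, and a new origin on each of a sequence of time intervals. For the
uniform lower bound they treat $\alpha<1$ and $\alpha>1$ separately, the
latter by compactness. Convergence to one fixed circle is outlined in a
remark, by way of linearization.

The simplest other proof we know is that of Bertini and Sinestrari \cite{BS},
which works in all dimensions and for more general speeds (see also
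\cite{Si,AW}). It uses bounds for the inradius and outradius, inner and outer
barriers, two quotients of Tso's type, a positive lower bound for $\lambda$,
and parabolic H\"older estimates. Barriers and Tso's method are also the basis
of the recent planar results \cite{GP,LW}.

The purpose of this paper is to prove the two main theorems of \cite{TW},
together with exponential convergence, without any of these tools.

\begin{theorem}\label{thm-L}
Let $\alpha>0$ and let $X_{0}$ be a smooth convex closed curve. The LP flow
starting from $X_{0}$ has a unique smooth solution for $t\in[0,\infty)$. The
curves $X(\cdot,t)$ are convex and have length $L_{0}$. As $t\to\infty$ they
converge, exponentially in every $C^{j}$ norm, to a fixed circle of radius
$L_{0}/2\pi$.
\end{theorem}

\begin{theorem}\label{thm-A}
Let $\alpha>0$ and let $X_{0}$ be a smooth convex closed curve. The AP flow
starting from $X_{0}$ has a unique smooth solution for $t\in[0,\infty)$. The
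curves $X(\cdot,t)$ are convex and enclose area $A_{0}$. As $t\to\infty$ they
converge, exponentially in every $C^{j}$ norm, to a fixed circle of radius
$\sqrt{A_{0}/\pi}$.
\end{theorem}

Section \ref{proof} treats both flows and all $\alpha>0$ at once. Let $\theta$
be the normal angle and $u$ the support function. For $f=k^{\alpha}$ and for
$f=u_{\theta}$, we show that the maximum of $f^{2}+f_{\theta}^{2}$ can grow
only when $f$, suitably normalized, lies above a cosine. For $f=k^{\alpha}$
with a large maximum, the curve would then be too thin to enclose its area.
For $f=u_{\theta}$, which has mean zero, the curve would be a circle. This
gives the two curvature bounds, and energy estimates finish the proof. Apart
from short time existence, the only result we quote in Section \ref{proof}
beyond textbook facts is the Gagliardo--Nirenberg inequality. Section
\ref{other} applies the same proof to the two further flows of \cite{TW}.

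Several ingredients are borrowed. The maximum principle for
$f^{2}+f_{\theta}^{2}$ with $f=k^{\alpha}$ is from \cite{Ang} and
\cite[Lemma I1.12]{And}. It is used in \cite[Lemma 2.2]{TW}, but as a gradient
estimate, once Tso's bound is known. The comparison with a cosine comes from
the blow-up analysis of contracting curves, see \cite{Ang} and
\cite[Lemma 7]{LPT}. Estimating the area by a width is an idea of \cite{GH}.
The control of $u_{\theta}$ and $u_{\theta\theta}$ uniformly in time goes back
to Chow and Tsai \cite{CT} for expanding flows, where it rests on the
reflection method of \cite{CG}. The Fourier series for the area of the evolute
is Hurwitz's \cite{Hur}. Our contribution is the observation that the cosine
comparison alone yields both curvature bounds, and the short route from there
to convergence.

\section{The LP and AP flows; proof of Theorems \ref{thm-L} and \ref{thm-A}.}
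\label{proof}

\subsection{Short time existence and evolution equations.}\label{short}

We use the following standard fact: \emph{for every smooth convex closed curve
$X_{0}$, each of the two flows has a unique smooth solution on some time
interval, and this solution is convex for a short time.} See
\cite[Section 7]{M} or \cite[Theorem 2.1]{BS}. Let $[0,T)$, $0<T\leq\infty$,
be the maximal interval on which the solution is smooth and convex.

Put $\N=(\cos\theta,\sin\theta)$, and let $u(\theta,t)$ be the support
function with respect to a fixed origin, which need not lie inside the curve.
The point with outward normal $\N$ is $Y=u\N+u_{\theta}\N_{\theta}$, and
\[
Y_{\theta}=\rho\N_{\theta},\qquad \rho:=u_{\theta\theta}+u=\frac1k,\qquad
L=\int u=\int\rho,\qquad A=\frac12\int u\rho .
\]
Here and below, an integral without limits is taken over $[0,2\pi]$ with
respect to $\theta$. Set
\[
v=k^{\alpha}=\rho^{-\alpha},\qquad
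a=-\frac{dv}{d\rho}=\alpha\rho^{-1-\alpha}=\alpha v^{1+1/\alpha}>0 .
\]
The flow \eqref{flow} is equivalent to
\begin{equation}
u_{t}=\lambda-v. \label{u}
\end{equation}
One recovers $X$ from $u$ by
\begin{equation}
X(x,t)=Y(\Theta(x,t),t),\qquad \Theta_{t}=(v_{\theta}/\rho)(\Theta,t),
\label{Theta}
\end{equation}
where $\Theta(\cdot,0)$ is the normal angle of $X_{0}$. By \eqref{u} we have
$\rho_{t}=\lambda-v-v_{\theta\theta}$. Since $v_{t}=-a\rho_{t}$ and
$v_{\theta}=-a\rho_{\theta}$, the functions $v$ and $h:=u_{\theta}$ satisfy
\begin{align}
v_{t}&=a(v_{\theta\theta}+v)-\lambda a, \label{v}\\
h_{t}&=a(h_{\theta\theta}+h)=a\rho_{\theta}. \label{h}
\end{align}

The quantities $\LP=\frac{1}{2\pi}\int v$ and $\AP=\frac1L\int v\rho$ are both
averages of $v$. As $v$ is a decreasing function of $\rho$,
\[
4\pi L(\AP-\LP)=\iint\big(v(\theta)-v(\phi)\big)
\big(\rho(\theta)-\rho(\phi)\big)\,d\theta\,d\phi\leq0 .
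\]
So both flows satisfy
\begin{equation}
\AP\leq\lambda\leq\LP. \label{between}
\end{equation}
Moreover $L'=\int u_{t}=2\pi(\lambda-\LP)$ and
$A'=\int u_{t}\rho=L(\lambda-\AP)$. Thus the LP flow preserves $L$ and the AP
flow preserves $A$. All that the estimates below need from $\lambda$ is the
following consequence of \eqref{between}:
\begin{equation}
L\leq L_{0},\qquad A\geq A_{0},\qquad
0<\min_{\theta}v\leq\lambda\leq\max_{\theta}v. \label{basic}
\end{equation}

\subsection{A maximum principle.}

Let $\Psi$ be smooth on $S^{1}\times[0,T)$. We call $(\theta_{0},t_{0})$ a
\emph{rising maximum} of $\Psi$ if $\theta_{0}$ maximizes $\Psi(\cdot,t_{0})$
and $\Psi_{t}(\theta_{0},t_{0})>0$. For any constant $B$,
\begin{equation}
\text{if $\Psi\leq B$ at $t=0$ and at all rising maxima, then $\Psi\leq B$.}
\label{mp}
\end{equation}
Indeed, for $\varepsilon>0$ and $t_{1}<T$, the maximum of $\Psi-\varepsilon t$
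on $S^{1}\times[0,t_{1}]$ is attained at $t=0$ or at a rising maximum of
$\Psi$. Hence it is at most $B$, and we let $\varepsilon\to0$.

\begin{lemma}\label{lem-cos}
Let $f$ and $b$ be smooth functions on $S^{1}\times[0,T)$ such that
\[
f_{t}=a(f_{\theta\theta}+f)-b,\qquad fb+f_{\theta}b_{\theta}\geq0 .
\]
Let $(\theta_{0},t_{0})$ be a rising maximum of $\Psi=f^{2}+f_{\theta}^{2}$,
and put $m=f(\theta_{0},t_{0})$. Then $\Psi(\theta_{0},t_{0})=m^{2}>0$ and
\begin{equation}
\frac{f(\theta,t_{0})}{m}\geq\cos(\theta-\theta_{0})
\qquad\text{for all }\theta. \label{cos}
\end{equation}
\end{lemma}

\begin{proof}
Write $g=f_{\theta\theta}+f$, so that $\Psi_{\theta}=2f_{\theta}g$. Suppose
that $f_{\theta}\neq0$ at $(\theta_{0},t_{0})$. At that point we then have
$g=0$ and $2f_{\theta}g_{\theta}=\Psi_{\theta\theta}\leq0$, so
\[
\Psi_{t}=2f(ag-b)+2f_{\theta}(a_{\theta}g+ag_{\theta}-b_{\theta})
=a\Psi_{\theta\theta}-2(fb+f_{\theta}b_{\theta})\leq0,
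\]
a contradiction. Hence $f_{\theta}=0$ there. This gives $\Psi=m^{2}$, and
$m\neq0$ because $2mf_{t}=\Psi_{t}>0$.

The function $w=f(\cdot,t_{0})/m$ now satisfies $w^{2}+w_{\theta}^{2}\leq1$
and $w(\theta_{0})=1$. For $0<c<1$ the derivative of $\arccos(cw)$ has
absolute value $c|w_{\theta}|/\sqrt{1-c^{2}w^{2}}\leq1$. Letting $c\to1$ we
get $\arccos w(\theta)\leq|\theta-\theta_{0}|$. Taking cosines for
$|\theta-\theta_{0}|\leq\pi$ gives \eqref{cos}.
\end{proof}

\subsection{Upper bound of the curvature.}

\begin{lemma}\label{lem-up}
Let $\delta=A_{0}/(2L_{0})$ and $K=\frac12L_{0}\delta^{-1-\alpha}$. Then on
$S^{1}\times[0,T)$,
\[
v^{2}+v_{\theta}^{2}\leq
\max\Big\{K^{2},\ \max_{S^{1}\times\{0\}}(v^{2}+v_{\theta}^{2})\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{v}, Lemma \ref{lem-cos} applies to $f=v$ with
$b=\alpha\lambda v^{1+1/\alpha}$, since $vb>0$ and
$v_{\theta}b_{\theta}=(\alpha+1)\lambda v^{1/\alpha}v_{\theta}^{2}\geq0$. In
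view of \eqref{mp}, it suffices to show that $m\leq K$ at any rising maximum
$(\theta_{0},t_{0})$. Rotate the plane so that $\theta_{0}=0$. At time $t_{0}$
we have $v\geq m\cos\theta$, with $m>0$.

The vertical width of the curve is
$W=\int_{-\pi/2}^{\pi/2}\rho\cos\theta\,d\theta$, and its horizontal width is
at most $L/2$. Hence $A\leq WL/2$, and \eqref{basic} gives $W\geq4\delta$. The
set where $\rho\leq\delta$ contributes at most $2\delta$ to $W$. Where
$\rho>\delta$ we have $\cos\theta\leq v/m\leq\delta^{-\alpha}/m$. Therefore
\[
4\delta\leq W\leq2\delta+\frac{L_{0}\,\delta^{-\alpha}}{m},
\]
that is, $m\leq K$.
\end{proof}

\subsection{Lower bound of the curvature.}

The \emph{evolute} is the curve of centres of curvature,
$E=Y-\rho\N=h\N_{\theta}-h_{\theta}\N$. Note that
$|E|^{2}=h^{2}+h_{\theta}^{2}$.

\begin{lemma}\label{lem-low}
Let $R=\max_{\theta}|E(\theta,0)|$. Then on $S^{1}\times[0,T)$,
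\[
|E|\leq R\qquad\text{and}\qquad
\rho\leq M:=\frac{L_{0}}{2\pi}+(\pi+1)R .
\]
\end{lemma}

\begin{proof}
By \eqref{h}, Lemma \ref{lem-cos} applies to $f=h$ with $b=0$. Suppose that
$\Psi=|E|^{2}$ has a rising maximum $(\theta_{0},t_{0})$. Both sides of
\eqref{cos} have integral zero, so they are equal. At time $t_{0}$ we then
have $h_{t}=a(h_{\theta\theta}+h)\equiv0$, and so $\Psi_{t}\equiv0$, a
contradiction. Thus there is no rising maximum, and $|E|\leq R$ by \eqref{mp}.

In particular $|u_{\theta}|\leq R$ and $|u_{\theta\theta}|\leq R$. Since $u$
has mean value $L/2\pi$, we get $u\leq L/2\pi+\pi R$, and hence
$\rho=u+u_{\theta\theta}\leq M$.
\end{proof}

\subsection{Long time existence and $C^{\infty}$ convergence.}

From now on $C$ denotes positive constants that may depend on $\alpha$, on
$X_{0}$ and on the order of differentiation, but not on $t$ or $T$. Lemmas
\ref{lem-up} and \ref{lem-low} give
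\begin{equation}
C^{-1}\leq\rho\leq M,\qquad a\geq a_{0}:=\alpha M^{-1-\alpha},\qquad
|\rho_{\theta}|=|v_{\theta}|/a\leq C. \label{bounds}
\end{equation}
We write $\partial=\partial_{\theta}$, $\bar\rho=L/2\pi$, and $\|\cdot\|$ for
the norm of $L^{2}(S^{1})$.

\begin{lemma}\label{lem-decay}
For every $j\geq0$ we have
$\|\partial^{j}(\rho-\bar\rho)\|\leq Ce^{-3a_{0}t}$ on $[0,T)$.
\end{lemma}

\begin{proof}
Let $H=\int(h_{\theta}^{2}-h^{2})$, which is $-2$ times the signed area of the
evolute. Write $u=(2\pi)^{-1/2}\sum u_{n}e^{in\theta}$. With sums over
$|n|\geq2$, we have
\begin{gather*}
\|\rho-\bar\rho\|^{2}=\sum(n^{2}-1)^{2}|u_{n}|^{2},\qquad
H=\sum n^{2}(n^{2}-1)|u_{n}|^{2},\\
\|\rho_{\theta}\|^{2}=\sum n^{2}(n^{2}-1)^{2}|u_{n}|^{2}.
\end{gather*}
Hence $\|\rho-\bar\rho\|^{2}\leq H\leq\frac13\|\rho_{\theta}\|^{2}$. By
\eqref{h},
\[
H'=-2\int(h_{\theta\theta}+h)h_{t}=-2\int a\rho_{\theta}^{2}\leq-6a_{0}H .
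\]
This proves the case $j=0$.

Now let $j\geq2$ and $q=\rho_{\theta}$. By the chain rule,
\[
\partial^{j}\rho_{t}=-\partial\big(\partial^{j+1}v+\partial^{j-1}v\big)
=\partial\big(a\,\partial^{j+1}\rho+P\big).
\]
Here $P$ is a finite sum of terms
$c(\rho)\,\partial^{i_{1}}q\cdots\partial^{i_{l}}q$ with $l\geq1$ and
$i:=i_{1}+\dots+i_{l}\leq j-1$, where $c(\rho)$ is a constant times a power of
$\rho$. The Gagliardo--Nirenberg inequality \cite[Section 12]{Ham} states
that, for smooth functions on $S^{1}$,
\[
\|\partial^{p}q\|_{L^{2i/p}}\leq
C\|q\|_{L^{\infty}}^{1-p/i}\|\partial^{i}q\|^{p/i},
\qquad 0\leq p\leq i,\quad i\geq1 .
\]
By this, H\"older's inequality and \eqref{bounds}, each term of $P$ has
$L^{2}$ norm at most $C\|\partial^{i}q\|$; for $i=0$ this is immediate from
\eqref{bounds}. Since $q$ has mean zero,
$\|\partial^{i}q\|\leq\|\partial^{j-1}q\|$. Thus $\|P\|^{2}\leq Cy$, where
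$y=\|\partial^{j}\rho\|^{2}$, and
\[
y'=-2\int\partial^{j+1}\rho\,\big(a\,\partial^{j+1}\rho+P\big)
\leq-a_{0}\|\partial^{j+1}\rho\|^{2}+Cy .
\]
The numbers $-a_{0}n^{2j+2}+(C+7a_{0})n^{2j}$, $n\in\mathbb{Z}$, are bounded
above. So Parseval's identity and the case $j=0$ give
\[
y'+7a_{0}y\leq C\|\rho-\bar\rho\|^{2}\leq Ce^{-6a_{0}t},
\]
whence $y\leq Ce^{-6a_{0}t}$. The case $j=1$ follows from
$\|\partial\rho\|\leq\|\partial^{2}\rho\|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-L} and \ref{thm-A}]
By Lemma \ref{lem-decay}, Sobolev's inequality and \eqref{bounds}, all
$\theta$-derivatives of positive order of $\rho$, and hence of $v$, are
bounded by $Ce^{-3a_{0}t}$. By \eqref{basic} we also have
$|\lambda-v|\leq\max v-\min v\leq Ce^{-3a_{0}t}$. So \eqref{u} gives
\begin{equation}
\|u_{t}(\cdot,t)\|_{C^{j}(S^{1})}\leq Ce^{-3a_{0}t}
\qquad\text{for all }j\geq0,\ t\in[0,T). \label{ut}
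\end{equation}
Consequently $u(\cdot,t)$ converges in $C^{\infty}$, as $t\to T$, to a
function $u^{*}$. By \eqref{bounds} we have
$u^{*}_{\theta\theta}+u^{*}>0$, so $u^{*}$ is the support function of a smooth
convex curve.

If $T$ were finite, we could restart the flow from this curve. The extended
solution would be smooth across $t=T$, because \eqref{u} expresses all time
derivatives through $\theta$-derivatives. This contradicts the maximality of
$T$. Hence $T=\infty$, and \eqref{ut} gives
$\|u(\cdot,t)-u^{*}\|_{C^{j}}\leq Ce^{-3a_{0}t}$.

By Lemma \ref{lem-decay}, $u^{*}_{\theta\theta}+u^{*}$ is a constant $r$.
Therefore $u^{*}=r+\langle z,\N\rangle$ for some $z\in\mathbb{R}^{2}$, which
is the support function of the circle with centre $z$ and radius $r$. The
conserved quantity gives $2\pi r=L_{0}$ for the LP flow and $\pi r^{2}=A_{0}$
for the AP flow.

The parametrization converges as well. The vector field $v_{\theta}/\rho$ in
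\eqref{Theta} decays exponentially with all its $\theta$-derivatives. Hence so
do the time derivatives of $\Theta$, of $\log\Theta_{x}$ and, by induction, of
each $\partial_{x}^{j}\Theta$. Thus $\Theta(\cdot,t)$ tends to a
diffeomorphism, and $X(\cdot,t)$ tends to a regular parametrization of the
circle, exponentially in every $C^{j}$ norm.
\end{proof}

\begin{remark}
The origin in Lemma \ref{lem-low} is arbitrary, so the evolute stays in every
closed disc that contains it initially. It therefore stays in the convex hull
of the evolute of $X_{0}$, and the centre $z$ of the limit circle lies in that
hull.
\end{remark}

\section{Other nonlocal flows for $\alpha\geq1$.}\label{other}

The estimates of Section \ref{proof} hold for any nonlocal term that satisfies
\eqref{between}. This gives \cite[Theorem 3.1]{TW}, again with exponential
convergence. For $\alpha=1$ the second flow below is the one studied in
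\cite{JP}.

\begin{theorem}
Let $\alpha\geq1$, let $X_{0}$ be a smooth convex closed curve, and let
\[
\lambda=\frac{2A}{L^{2}}\int_{X(\cdot,t)}k^{\alpha+1}ds
\qquad\text{or}\qquad
\lambda=\frac{L}{4\pi A}\int_{X(\cdot,t)}k^{\alpha}ds .
\]
Then \eqref{flow} has a smooth convex solution for $t\in[0,\infty)$, and this
solution converges exponentially in every $C^{j}$ norm to a fixed circle.
\end{theorem}

\begin{proof}
The local theory quoted in Section \ref{short} applies unchanged, since
$\lambda$ is again a smooth function of $u\in C^{2}(S^{1})$ on the set where
$\rho>0$. Let $I=L^{2}/4\pi A\geq1$. The two choices of $\lambda$ are $\LP/I$
and $I\AP$, so both satisfy \eqref{between} if $I\AP\leq\LP$. Gage's
inequality \cite{Ga1} states that $\int k\,d\theta\geq\pi L/A$ for every
convex closed curve. As $k^{\alpha-1}$ is a nondecreasing function of $k$,
Chebyshev's integral inequality gives
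\[
2\pi\LP=\int k^{\alpha}\geq\frac{1}{2\pi}\int k\int k^{\alpha-1}
\geq\frac{L}{2A}\cdot L\AP=2\pi I\AP .
\]
The proof in Section \ref{proof} now applies.
\end{proof}

\end{document}
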